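# A sharp modulus of continuity for conformal removability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Makarov found the sharp condition on the modulus of continuity of a Riemann map that forces the boundary of its image to have zero area. The known conditions for conformal removability, due to Jones–Smirnov and Koskela–Nieminen, are strictly stronger. We close this gap: the Jones–Makarov condition implies removability, subject to a mild side condition that is automatic for regular moduli and cannot be omitted in general. We also find the sharp quasihyperbolic growth condition for Sobolev removability in every dimension.

## 1. Introduction

A compact set $E\subset\mathbb C$ is *conformally removable* if every homeomorphism of the sphere that is conformal off $E$ is a Möbius map. A compact set $E\subset\mathbb R^d$, $d\ge2$, is *Sobolev removable* if
$$C(U)\cap W^{1,d}(U\setminus E)\subset W^{1,d}(U)\quad\text{for every open }U\subset\mathbb R^d.$$

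Sobolev removable sets have measure zero (§5.1) and are removable for quasiconformal homeomorphisms. Indeed, if a homeomorphism $f$ is $K$-quasiconformal off $E$, then $\int_{B\setminus E}|Df|^d\le K|f(B)|$ for balls $B$, so $f\in W^{1,d}_{\rm loc}$. In particular, planar Sobolev removable sets are conformally removable.

Let $\omega:(0,2]\to(0,1)$ be nondecreasing. An *$\omega$-domain* is the image of a conformal map $\varphi:\mathbb D\to\mathbb C$ with $|\varphi(z)-\varphi(w)|\le C\omega(|z-w|)$. We ask which $\omega$ force the boundary of every $\omega$-domain to be removable.

### Previous results

Write $L=\log(1/t)$.

* Jones and Smirnov [JS, Corollary 4] proved removability for $\omega(t)=\exp\big(-\sqrt{L\log L}/o(1)\big)$, and in particular for Hölder domains.
* Koskela and Nieminen [KN] improved this to $\omega(t)=\exp(-C\sqrt L)$ with $C$ sufficiently large. To my knowledge this is the best previous result.
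* Jones and Makarov [JM] proved that boundaries of $\omega$-domains have zero area if
$$\int_0^{1/2}\left|\frac{\log\omega(t)}{\log t}\right|^2\frac{dt}{t}=\infty. \tag{JM}$$
When the integral converges, they constructed examples with positive area. These are not removable.

Recently Ntalampekos [N2] characterized Sobolev removability by extremal length. Using a theorem announced in [O], he deduced that it is equivalent to conformal removability in the plane. Liu [L] found the critical exponent for conformal removability of Hölder graphs. These results do not decide the range between [KN] and (JM).

### New results

**Theorem 1.**

(a) *Suppose that $\omega$ satisfies (JM) and that*
$$\omega(t)=O(L^{-1-\varepsilon})\quad\text{as }t\to0,\text{ for some }\varepsilon>0. \tag{1}$$
*Then the boundary of every $\omega$-domain is Sobolev removable, and hence conformally removable. More generally, this holds whenever $\omega^*(t)=\int_0^t\omega(\sigma)\,d\sigma/\sigma$ is finite and satisfies (JM).*

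(b) *If (JM) fails, some $\omega$-domain has a boundary that is not conformally removable.*

(c) *There are an $\omega$ satisfying (JM) and an $\omega$-domain whose boundary is not conformally removable.*

Parts (a) and (c) are new. Part (b) is due to Jones and Makarov, and we include a short proof.

If $|\log\omega(t)|/\log L$ has a limit in $[0,\infty]$ as $t\to0$, then (JM) forces that limit to be infinite, so (1) is automatic. **For all such moduli, (JM) is necessary and sufficient to force removability.** For example, for every $c>0$, a modulus given for small $t$ by
$$\omega(t)=\exp\big(-c\sqrt L\,(\log L)^a\big)$$
forces removability if and only if $a\ge-1/2$. The earlier results needed $a>0$, or $a=0$ with $c$ large.

For a domain $\Omega\subsetneq\mathbb R^d$, put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Let $k$ be the quasihyperbolic metric, with length element $|dx|/\delta(x)$. Fix a base point $x_0\in\Omega$.

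**Theorem 2.** *Let $d\ge2$ and let $\beta:[0,\infty)\to[0,\infty)$ be nondecreasing. Consider bounded domains $\Omega\subset\mathbb R^d$ with*
$$\delta(x)\le C e^{-\beta(k(x_0,x))}\qquad(x\in\Omega). \tag{2}$$

(a) *If $\int_1^\infty(\beta(s)/s)^d\,ds=\infty$ and $\liminf_{s\to\infty}\beta(s)/\log s>2$, then $\partial\Omega$ is Sobolev removable, and hence quasiconformally removable.*

(b) *If the integral converges, some such $\Omega$ has a boundary that is not Sobolev removable.*

The criteria of [JS, KN] pass through $k(x_0,\cdot)\in L^d(\Omega)$ and reach $\beta(s)=Cs^{(d-1)/d}$ with $C$ large. Theorem 2 allows $\beta(s)=cs^{(d-1)/d}(\log s)^{-1/d}$ for large $s$, with any $c>0$. The size of the boundary under such growth conditions was studied in [Ni].

Both positive results follow from a pointwise criterion. Let $\varrho$ denote either $k$ or, for a simply connected planar domain, the hyperbolic metric of curvature $-1$. In both cases $k/2\le\varrho\le2k$. A *ray* is an isometric embedding $\gamma:[0,\infty)\to(\Omega,\varrho)$ with $\gamma(0)=x_0$.

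**Theorem 3.** *Let $r:[0,\infty)\to(0,\infty)$ be nonincreasing, and suppose that*
$$R(s):=\int_s^\infty r(\sigma)\,d\sigma<\infty,\qquad \int_1^\infty\left|\frac{\log R(s)}{s}\right|^d ds=\infty. \tag{3}$$
*Let $\Omega\subsetneq\mathbb R^d$ be a domain, let $E\subset\partial\Omega$ be compact, and let $Z\subset E$ have $\sigma$-finite $\mathcal H^{d-1}$ measure. Suppose that every $x\in E\setminus Z$ admits a ray $\gamma$ with*
$$|\gamma(s)-x|=O(r(s))\qquad(s\to\infty),$$
*where the constant may depend on $x$. Then $E$ is Sobolev removable.*

We do not obtain an exact criterion for the highly oscillating moduli that satisfy (JM) but are not covered by Theorem 1(a). For $d\ge3$, we claim sharpness only for Sobolev removability.

### Method

The starting point is Zhou's crosscut estimate [Z, Lemma 2.3], which refines [BJKXZ, Lemma 2.4] and was used there to construct Sobolev homeomorphic extensions. One cuts a hyperbolic geodesic into pieces of bounded hyperbolic length. If $b_n$ are their Euclidean lengths, then
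$$\Big(\sum b_n\Big)^2\le\Big(\sum\frac1{\phi(n)}\Big)\Big(\sum\phi(n)b_n^2\Big).$$
In [Z], the first factor is finite because $\int^\infty1/\phi<\infty$, and the second is controlled by an assumed weighted area integral.

We apply this estimate to the increments of an arbitrary Sobolev function $u$, with $\phi=1/r$ in the plane. No weighted integrability has to be assumed. The second factor is automatically finite along all the relevant geodesics that land on almost any given line. This gives $u$ a rate of convergence along those geodesics. A pointwise form of the Jones–Makarov area theorem then shows that $u(E\cap\ell)$ has zero length for almost every line $\ell$, which yields absolute continuity.

Throughout, $|A|$ is the Lebesgue measure of a set $A$, and $C,c$ denote positive constants.

## 2. A null-set lemma

The following lemma is a pointwise counterpart of the area theorem of [JM] and of its extension to Sobolev maps by Kauranen and Koskela [KK]. Those theorems assume a global modulus of continuity with a prescribed rate, which our functions need not have.

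**Lemma 4.** *Let $d\ge2$, and let a countable set $V$ be partitioned into $V_1,V_2,\dots$. For $v\in V$ let $p_v\in\mathbb R^d$ and $c_v>0$, with $\sum_v c_v^d<\infty$. Let $R_n>0$ satisfy*
$$R_n\to0,\qquad \sum_n\left|\frac{\log R_n}{n}\right|^d=\infty. \tag{4}$$
*Let $Y$ be the set of $y\in\mathbb R^d$ for which there are $v_n\in V_n$, defined for all large $n$, with*
$$|p_{v_n}-p_{v_{n-1}}|\le c_{v_n},\qquad |y-p_{v_n}|=O(R_n^{1/2}).$$
*Then $|Y|=0$.*

*Proof.* Put
$$g_n(y)=\sup_{v\in V_n}\frac{c_v}{|y-p_v|},\qquad a_n=\Big(\sum_{v\in V_n}c_v^d\Big)^{1/d},$$
with $g_n=0$ if $V_n$ is empty. The set $\{g_n>\lambda\}$ is the union of the balls $B(p_v,c_v/\lambda)$, $v\in V_n$, so it has measure at most $Ca_n^d\lambda^{-d}$. For every set $A$ of finite measure it follows that
$$\int_A g_n\le\int_0^\infty\min\{|A|,Ca_n^d\lambda^{-d}\}\,d\lambda\le Ca_n|A|^{1-1/d}. \tag{5}$$

Let $y\in Y$ be different from every $p_v$, and put $t_n=|y-p_{v_n}|>0$. For large $n$ we have $t_{n-1}\le t_n+c_{v_n}$, and hence
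$$\log\frac{t_{n-1}}{t_n}\le\frac{c_{v_n}}{t_n}\le g_n(y).$$
Summing gives $\sum_{m\le n}g_m(y)\ge\frac12\log(1/R_n)-O(1)$. Thus, apart from a countable set, $Y$ is covered by the Borel sets
$$A_N=\Big\{y\in B(0,N):\ \sum_{m\le n}g_m(y)\ge\tfrac13\log\frac1{R_n}\ \text{ for all }n\ge N\Big\}.$$

Suppose that $|A_N|>0$. Integrating over $A_N$ and using (5), we get
$$\log\frac1{R_n}\le C|A_N|^{-1/d}\sum_{m\le n}a_m\qquad(n\ge N).$$
Hardy's inequality gives
$$\sum_n\Big(\frac1n\sum_{m\le n}a_m\Big)^d\le\Big(\frac d{d-1}\Big)^d\sum_n a_n^d<\infty.$$
The last two displays contradict (4). ∎

## 3. Proof of Theorem 3

We show that $|E|=0$, and that every real-valued $u\in C_c(\mathbb R^d)\cap W^{1,d}(\mathbb R^d\setminus E)$ belongs to $W^{1,d}(\mathbb R^d)$. The statement for a general open set follows by multiplying by smooth cutoffs.

We use two elementary estimates:
$$|x-y|\le(e^{k(x,y)}-1)\,\delta(x), \tag{6}$$
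$$k(x,y)\le 2|x-y|/\delta(x)\quad\text{if }|x-y|\le\delta(x)/2. \tag{7}$$
The first holds because $\delta$ is 1-Lipschitz. The second follows by integrating along the segment.

### Step 1. Discretization

Put $\tau=1/100$, $r_n=r(n\tau)$ and $R_n=\sum_{m\ge n}r_m$. Then $R_n\le\tau^{-1}R((n-1)\tau)$, so $R_n\to0$. For large $n$ and $s\in[(n-2)\tau,(n-1)\tau]$, it follows that
$$0<\frac{\log(1/R(s))}{s}\le C\,\frac{\log(1/R_n)}{n}.$$
Hence (3) implies (4).

For $n\ge1$ let $V_n$ be a maximal subset of
$$\{z\in\Omega:\ \varrho(x_0,z)=n\tau,\ \operatorname{dist}(z,E)\le1\}$$
whose points are at mutual $\varrho$-distance at least $\tau$. By the triangle inequality, $V=\bigcup_nV_n$ is also $\tau$-separated.

The balls $B_v=B(v,\delta(v)/2)$, $v\in V$, have bounded overlap. Indeed, if $z\in B_v$, then $|z-v|<\delta(z)$ and $\delta(v)\ge\frac23\delta(z)$. By (7), two distinct such centres are at Euclidean distance at least $\tau\delta(z)/6$. A volume comparison bounds their number in terms of $d$.

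These balls lie in a bounded subset of $\Omega\subset\mathbb R^d\setminus E$. With $b_v=\|\nabla u\|_{L^d(B_v)}$, we therefore have
$$\sum_v\delta(v)^d<\infty,\qquad \sum_v b_v^d<\infty. \tag{8}$$

### Step 2. Chains along rays

Let $x\in E\setminus Z$, and let $\gamma$ be its ray. For all large $n$, maximality gives $v_n\in V_n$ with $\varrho(v_n,\gamma(n\tau))<\tau$. Then $k(v_n,v_{n-1})\le6\tau$. Also, by (6),
$$|v_n-\gamma(n\tau)|\le\delta(\gamma(n\tau))\le|\gamma(n\tau)-x|.$$
Using (6) once more, we obtain an integer $M=M(x)$ such that, for all large $n$,
$$|v_n-v_{n-1}|\le\delta(v_n)/10,\qquad |v_n-x|\le Mr_n. \tag{9}$$

Since $r_n\le R_n$, Lemma 4 applies with $p_v=v$ and $c_v=\delta(v)$. It gives $|E\setminus Z|=0$, and hence $|E|=0$.

Let $u_v$ be the mean of $u$ over $B(v,\delta(v)/4)$. By (9), the averaging balls for $v_n$ and $v_{n-1}$ both lie in $B_{v_n}$ and have radius at least $\delta(v_n)/5$. The Poincaré inequality gives
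$$|u_{v_n}-u_{v_{n-1}}|\le C_0b_{v_n},\qquad C_0=C_0(d). \tag{10}$$
These balls shrink to $x$, and $u$ is continuous, so $u_{v_n}\to u(x)$.

### Step 3. The weighted estimate on almost every line

Let $\pi:\mathbb R^d\to\mathbb R^{d-1}$ be the projection that forgets one coordinate. For each positive integer $M$ define
$$G_M(\xi)=\sum_{n\ge1}\ \sum_{v\in V_n}r_n^{1-d}\,b_v^d\ \mathbf 1_{\{|\xi-\pi v|\le Mr_n\}},\qquad \xi\in\mathbb R^{d-1}.$$
By (8),
$$\int_{\mathbb R^{d-1}}G_M=CM^{d-1}\sum_v b_v^d<\infty.$$
So there is a null set $\mathcal N\subset\mathbb R^{d-1}$ outside which every $G_M$ is finite.

Put $E'=\{x\in E\setminus Z:\pi x\notin\mathcal N\}$. Let $x\in E'$, with chain $(v_n)$ and constant $M$. By (9), the term $r_m^{1-d}b_{v_m}^d$ occurs in $G_M(\pi x)$ for every large $m$. By (10) and Hölder's inequality, for large $n$,
$$
\begin{aligned}
|u(x)-u_{v_n}|&\le C_0\sum_{m>n}b_{v_m}\\
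&\le C_0\Big(\sum_{m>n}r_m^{1-d}b_{v_m}^d\Big)^{1/d}\Big(\sum_{m>n}r_m\Big)^{1-1/d}\\
&\le C_0\,G_M(\pi x)^{1/d}\,R_n^{1-1/d}.
\end{aligned}\tag{11}
$$

### Step 4. The values of $u$ on $E$

Define
$$F(x)=(\pi x,u(x))\in\mathbb R^d,\qquad p_v=(\pi v,u_v),\qquad c_v=\delta(v)+C_0b_v.$$
By (8), $\sum_vc_v^d<\infty$. Let $x\in E'$. Since $1-1/d\ge1/2$, estimates (9)–(11) give
$$|p_{v_n}-p_{v_{n-1}}|\le c_{v_n},\qquad |F(x)-p_{v_n}|=O(R_n^{1/2}).$$
Lemma 4 shows that $|F(E')|=0$.

Write $\ell_\xi=\pi^{-1}(\xi)$. By Fubini's theorem, $u((E\setminus Z)\cap\ell_\xi)$ has zero length for almost every $\xi$. Since $Z$ has $\sigma$-finite $\mathcal H^{d-1}$ measure, $Z\cap\ell_\xi$ is countable for almost every $\xi$ [M, Theorem 7.7]. Therefore
$$\mathcal H^1\big(u(E\cap\ell_\xi)\big)=0\quad\text{for almost every }\xi. \tag{12}$$

### Step 5. Absolute continuity

For almost every $\xi$, (12) holds and $f=u|_{\ell_\xi}$ is locally absolutely continuous on $\ell_\xi\setminus E$, with integrable derivative there. Fix such a line and a segment $[a,b]$ in it. Let $J$ range over the components of $[a,b]\setminus E$. By the intermediate value theorem and (12),
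$$|f(b)-f(a)|\le\mathcal H^1(f([a,b]))\le\sum_J\mathcal H^1(f(J))\le\int_{[a,b]\setminus E}|f'|.$$
Thus $f$ is absolutely continuous on the whole line.

This holds in each coordinate direction. Since $|E|=0$, the partial derivatives of $u$ belong to $L^d(\mathbb R^d)$. The ACL characterization of Sobolev spaces gives $u\in W^{1,d}(\mathbb R^d)$. ∎

## 4. Proofs of Theorems 1(a) and 2(a)

**Proof of Theorem 1(a).** The map $\varphi$ extends continuously to $\overline{\mathbb D}$, and every boundary point has the form $\varphi(\zeta)$ with $|\zeta|=1$. The curve $\gamma(s)=\varphi(\zeta\tanh(s/2))$ is a hyperbolic ray from $\varphi(0)$.

The remaining part of the radius has length $1-\tanh(s/2)\le2e^{-s}$. Splitting it in half gives
$$|\gamma(s)-\varphi(\zeta)|\le2C\omega(e^{-s}).$$
Take $r(s)=\omega(e^{-s})$. Then $R(s)=\omega^*(e^{-s})$, and (3) with $d=2$ says exactly that $\omega^*$ is finite and satisfies (JM). Theorem 3 proves the general assertion.

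Now assume (JM) and (1). Choose $\eta>0$ with $(1+\varepsilon)(1-\eta)>1$. For $s\ge1$,
$$R(s)\le r(s)^\eta\int_1^\infty r(\sigma)^{1-\eta}\,d\sigma\le Cr(s)^\eta.$$
So (JM) for $\omega$ implies (3). ∎

**Proof of Theorem 2(a).** Put $r(s)=\int_s^\infty e^{-\beta(\sigma)}\,d\sigma$. By the assumption on the lower limit, there is $\eta>0$ such that $\sigma e^{-(1-\eta)\beta(\sigma)}$ is integrable. Hence
$$R(s)=\int_s^\infty(\sigma-s)e^{-\beta(\sigma)}\,d\sigma\le Ce^{-\eta\beta(s)},$$
and (3) follows.

Given $x\in\partial\Omega$, choose $x_i\in\Omega$ with $x_i\to x$. Any two points of $\Omega$ are joined by a quasihyperbolic geodesic [GO]. Let $\gamma_i$ be one from $x_0$ to $x_i$, parametrized by quasihyperbolic length. The lengths tend to infinity by (6). By (2), for almost every $s$,
$$|\gamma_i'(s)|=\delta(\gamma_i(s))\le Ce^{-\beta(s)}.$$
Therefore $|\gamma_i(s)-x_i|\le Cr(s)$.

Closed quasihyperbolic balls are compact. By the Arzelà–Ascoli theorem, a subsequence of $(\gamma_i)$ converges locally uniformly to a ray $\gamma$ with $|\gamma(s)-x|\le Cr(s)$. Now apply Theorem 3. ∎

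## 5. Sharpness

### 5.1. Sets of positive measure

A planar compact set of positive area is not conformally removable: solve the Beltrami equation with coefficient $\frac12\mathbf 1_E$.

In every dimension, a compact set $E$ of positive measure is not Sobolev removable. This is known, and the proof is short. Suppose that $E$ were removable, and let $B\supset E$ be an open ball. The closed graph theorem would give
$$\|\nabla u\|_{L^d(B)}\le C\big(\|u\|_\infty+\|\nabla u\|_{L^d(B\setminus E)}\big)$$
for all $u\in C(\overline B)\cap W^{1,d}(B\setminus E)$. Take distinct density points $x_1,\dots,x_N$ of $E$ and a nonzero smooth bump function $\theta$. Apply the inequality to
$$u(x)=N^{-1/d}\sum_i\theta\big((x-x_i)/t\big)$$
and let $t\to0$. We get $\|\nabla\theta\|_d\le CN^{-1/d}\|\theta\|_\infty$, which is false for large $N$.

### 5.2. Two families of domains

Let $\frac14\ge\epsilon_0\ge\epsilon_1\ge\dots>0$. We construct domains in the unit cube that satisfy
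$$k(x_0,x)\le\frac{A\,j}{\epsilon_j},\qquad j=j(x):=\Big\lceil\log_2\frac{4d}{\delta(x)}\Big\rceil, \tag{13}$$
where $A$ depends only on $d$. Their boundaries have positive measure when $\sum\epsilon_j^{d-1}$ is small enough.

**A domain in $\mathbb R^d$.** Let $T_j$ be the union of all axis-parallel lines through points of $2^{-j}\mathbb Z^d$. Put
$$\Omega=\{x\in(0,1)^d:\ \operatorname{dist}(x,T_j)<\epsilon_j2^{-j}\text{ for some }j\ge1\},$$
and let $x_0$ be the centre of the cube.

For $j\ge2$, each interior point of the grid $2^{-j}\mathbb Z^d$ can be joined to an interior point of the previous grid by at most $d$ edges of length $2^{-j}$, moving towards the centre. On these edges $\delta\ge\epsilon_j2^{-j}$. So every interior grid point of generation $j$ is within quasihyperbolic distance $dj/\epsilon_j$ of $x_0$.

For $x\in\Omega$, the ball $B(x,\delta(x)/2)$ contains a grid point of generation $j(x)$. Together with (7), this proves that $\Omega$ is connected and satisfies (13). Since $\Omega$ is dense in the cube,
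$$|\partial\Omega|=1-|\Omega|\ge1-C\sum_j\epsilon_j^{d-1}.$$

**A simply connected planar domain.** Put $l_0=1$, $l_{j+1}=(1-\epsilon_j)l_j/2$ and $w_j=\epsilon_jl_j$. Start with the closed unit square, with centre $x_0$. The children of a square $S$ of generation $j$ are its four closed corner squares of side $l_{j+1}$.

The rest of the interior of $S$ is a cross. It is the union of an open vertical rectangle $P_S$ and an open horizontal rectangle, each of length $l_j$ and width $w_j$. If $S$ has a parent $\widehat S$, prolong the horizontal rectangle across the full width of $P_{\widehat S}$. Call the resulting horizontal rectangle $H_S$, and put
$$\Omega=\bigcup_S(P_S\cup H_S).$$

Add the star-shaped sets $P_S\cup H_S$ one at a time, in order of generation. Each meets the preceding union exactly in the rectangle $H_S\cap P_{\widehat S}$. By van Kampen's theorem every finite union is simply connected, and therefore so is $\Omega$. The limiting Cantor set of the squares lies in $\partial\Omega$ and has area $\prod_j(1-\epsilon_j)^2$.

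We verify (13). Join the centre of a square $S$ of generation $i\ge1$ to the centre of $\widehat S$ along the axes of $H_S$ and $P_{\widehat S}$. This path has length at most $l_{i-1}\le3l_i$, and $\delta\ge w_i/2$ on it. So the centre of $S$ is within quasihyperbolic distance $6i/\epsilon_i$ of $x_0$.

Now fix $x\in\Omega$, and write $\delta=\delta(x)$ and $j=j(x)$. Every point of a rectangle of generation $i$ is within $2^{1-i}$ of $\partial\Omega$. Hence the rectangles meeting $B(x,\delta/2)$ have generation at most $j$. There are at most $C\delta^{-2}$ of them, each with perimeter at most 8.

For small $c$, the $c\delta^4$-neighbourhoods of their boundaries have total area less than $|B(x,\delta/2)|$. So some $y\in B(x,\delta/2)$ lies in a rectangle $P_S$ or $H_S$ of generation $i\le j$, at distance at least $c\delta^4$ from the boundary of that rectangle.

Go straight from $y$ to the nearest point of the rectangle's core segment, which consists of the points at distance $w_i/2$ from its boundary. Then follow the core segment to the centre of $S$. This path has quasihyperbolic length at most $C\log(2/\delta)+C/\epsilon_i$. Since $k(x,y)\le1$, we obtain (13).

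### 5.3. Proof of Theorem 2(b)

After adding $\log(1+s)$ to $\beta$, we may assume that $\beta\to\infty$. Put $p=d-1$ and fix an integer $j_0>2\beta(1)$. For $j\ge j_0$ set
$$\psi_j=\sup\{s:\beta(s)\le j/2\}\in[1,\infty).$$
If $s>\psi_j$, then $j<2\beta(s)$. Therefore
$$\sum_{j\ge j_0}(j/\psi_j)^p=p\sum_{j\ge j_0}j^p\int_{\psi_j}^\infty\frac{ds}{s^d}\le p\int_1^\infty\Big(\frac{2\beta(s)}s\Big)^d ds<\infty.$$

For $j\ge2j_0$ define $\epsilon_j=2A\sup_{i\ge j}i/\psi_i$. Since $(\psi_i)$ is nondecreasing,
$$(i/\psi_i)^p\le2^p\sum_{i/2\le m\le i}m^{p-1}\psi_m^{-p}.$$
Thus $\epsilon_j^p\le C\sum_{m\ge j/2}m^{p-1}\psi_m^{-p}$. Summing over $j$ gives $\sum\epsilon_j^p<\infty$.

Set $\epsilon_j=\epsilon_{2j_0}$ for $j<2j_0$. Then replace every $\epsilon_j$ by $\min\{\epsilon_j,\epsilon\}$, with $\epsilon\le1/4$ small. This changes only finitely many terms and makes $\sum\epsilon_j^p$ as small as we wish. The domains of §5.2 then have boundaries of positive measure.

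For large $j$ we have $Aj/\epsilon_j\le\psi_j/2$. So (13) gives
$$\beta(k(x_0,x))\le j(x)/2+C\le\log(1/\delta(x))+C',$$
which is (2). By §5.1 the boundary is not Sobolev removable. For $d=2$ the domain can be taken simply connected. ∎

### 5.4. Proof of Theorem 1(b)

Put
$$\beta(s)=\log\frac1{\omega(e^{-2s})}+2\log(1+2s).$$
Since (JM) fails, $\int_1^\infty(\beta(s)/s)^2\,ds<\infty$. Let $\Omega$ be the simply connected domain from §5.3, and let $\varphi$ be a Riemann map with $\varphi(0)=x_0$.

For $|z|=1-t$ we have $k(x_0,\varphi(z))\ge\frac12\log(1/t)$. Koebe's theorem and (2) give
$$|\varphi'(z)|\le\frac{4\delta(\varphi(z))}{t}\le\frac{C\,\omega(t)}{t\,(1+\log(1/t))^2}. \tag{14}$$

Let $|z-w|=t\le1/2$. Move $z$ and $w$ radially to their nearest points in $\{|\zeta|\le1-t\}$. By integrating (14), each move changes $\varphi$ by at most $C\omega(t)$. The new points are at distance at most $t$. On that disk $|\varphi'|\le C\omega(t)/t$, by (14) and the maximum principle. Hence $|\varphi(z)-\varphi(w)|\le C\omega(t)$. For $t>1/2$ this holds because $\Omega$ is bounded.

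So $\Omega$ is an $\omega$-domain whose boundary has positive area. ∎

**Remark.** The hypothesis of Theorem 1(a) does not imply the Jones–Smirnov condition $k(x_0,\cdot)\in L^2$, or even $k(x_0,\cdot)\in L^1$. In the planar construction take $\epsilon_j=1/((j+4)\log(j+4))$. By (13) and the argument just given, the Riemann map has modulus of continuity $\exp(-c\sqrt{L/\log L})$ for small $t$. This satisfies (JM) and (1).

If $S$ has generation $j\ge1$, a curve from $x_0$ to $P_S$ must cross an arm of $H_S$. That arm is a corridor of length $l_{j+1}$ and width $w_j$. So $k(x_0,\cdot)\ge c/\epsilon_j$ on $P_S$, and
$$\int_\Omega k(x_0,x)\,dx\ge c\sum_{j\ge2}4^jl_j^2\ge c\sum_{j\ge2}(\log j)^{-2}=\infty.$$

## 6. Proof of Theorem 1(c)

We use two published results.

* **Wu's theorem** ([W]; see also [N1, §1.4]). Let $I,Y\subset\mathbb R$ be Cantor sets. Suppose that $I$ is not an NED set, that is, some function in $W^{1,2}(\mathbb C\setminus I)$ does not belong to $W^{1,2}(\mathbb C)$. Then $I\times Y$ is not conformally removable.
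* **Uniform convergence of Riemann maps** [P, Theorem 1.8 and Corollary 2.4]. Suppose that uniformly bounded simply connected domains contain a fixed disk about the base point and converge in the kernel sense. If their complements are uniformly locally connected, then their normalized Riemann maps converge uniformly on $\overline{\mathbb D}$.

**Construction.** Let $\Omega_0=(-1,2)\times(0,3)$, with base point $2i$. Put $I_0=[0,1]$, $Y_0=\{0\}$ and $\eta_0=1$.

At stage $n$, choose $0<\eta_n<\eta_{n-1}/3$. Choose finitely many interior points of $I_{n-1}$ that divide it into intervals of length at most $\eta_n$, and include the midpoints of its components among them. Remove short open intervals with disjoint closures about these points. We call them *gaps*. Let $I_n$ be the remaining finite union of nondegenerate closed intervals, and put $Y_n=Y_{n-1}\cup(Y_{n-1}+\eta_n)$.

For each $y\in Y_{n-1}$ and each component $J$ of $I_n$, with midpoint $m_J$, consider the T-shaped set
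$$\big(\{m_J\}\times[y,y+\eta_n]\big)\cup\big(J\times\{y+\eta_n\}\big).$$
Delete all these sets from $\Omega_{n-1}$ to obtain $\Omega_n$.

The points of $Y_{n-1}$ are at least $\eta_{n-1}$ apart, and $I_n$ avoids the abscissae of all earlier stems. So the new sets are pairwise disjoint, and each meets $\mathbb C\setminus\Omega_{n-1}$ exactly at its foot. Hence $\Omega_n$ is a simply connected slit polygon, and $I_n\times Y_n\subset\partial\Omega_n$. All its interior angles are at least $\pi/2$, so its normalized Riemann map $\varphi_n$ is $\frac12$-Hölder by the Schwarz–Christoffel formula.

**Choice of $\eta_n$.** The deleted sets have diameter at most $2\eta_n$ and are attached to the fixed locally connected set $\mathbb C\setminus\Omega_{n-1}$. Along any sequence of choices with $\eta_n\to0$, whatever the gaps, the domains converge to $\Omega_{n-1}$ in the kernel sense and have uniformly locally connected complements. So $\|\varphi_n-\varphi_{n-1}\|_\infty$ can be made as small as we wish by the choice of $\eta_n$ alone.

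After stage $n$, choose $t_n<e^{-n}$ such that the modulus of continuity of $\varphi_n$ at $t_n$ is at most $\frac12t_n^{1/3}$. Choose the later $\eta_m$ so small that
$$\sum_{m>n}\|\varphi_m-\varphi_{m-1}\|_\infty\le\tfrac14t_n^{1/3}\quad\text{for every }n.$$
Then $\varphi_n$ converges uniformly to a map $\varphi$. It is conformal, because all the $\Omega_n$ contain a fixed disk about $2i$.

Let $\omega$ be one tenth of the modulus of continuity of $\varphi$. Then $\omega(t_n)\le t_n^{1/3}$, and therefore
$$\int_{t_n^2}^{t_n}\left|\frac{\log\omega(t)}{\log t}\right|^2\frac{dt}t\ge\frac1{36}\log\frac1{t_n}\longrightarrow\infty.$$
So (JM) holds. By uniform convergence, $\partial\varphi(\mathbb D)$ contains $I\times Y$, where $I=\bigcap I_n$ and $Y=\overline{\bigcup Y_n}$ are Cantor sets.

**Choice of the gaps.** Fix $\theta\in C_c^\infty((0,1)\times\mathbb R)$ that is not identically zero on the real axis, and fix a small $\kappa>0$. Finite sets have zero capacity. So we can take the gaps of stage $n$ short enough that some nonnegative $\chi_n\in C_c^\infty(\mathbb C)$ equals 1 near them and satisfies $\|\chi_n\|_{W^{1,2}}\le\kappa2^{-n}$. Put
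$$\chi=\min\Big\{1,\sum_n\chi_n\Big\},\qquad g=\theta\,(1-\chi)\,\mathbf 1_{\{\operatorname{Im}z>0\}}.$$

The function $g$ vanishes near each point of $\mathbb R\setminus I$, so $g\in W^{1,2}(\mathbb C\setminus I)$. Its trace on $\mathbb R$ from below is zero. Since $\|\chi\|_{W^{1,2}}\le\kappa$, its trace from above is nonzero if $\kappa$ is small enough in terms of $\theta$. Thus $g\notin W^{1,2}(\mathbb C)$.

By Wu's theorem, $I\times Y$ is not conformally removable. Hence neither is $\partial\varphi(\mathbb D)$. ∎
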